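\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Cu}{{\mathscr C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The diffeomorphism conjecture for Sturmian spectra]{End invariants and the diffeomorphism conjecture for Sturmian spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Damanik and Gorodetski that the spectrum of a Sturmian Hamiltonian changes by a $C^1$ diffeomorphism when the Gauss map $G$ is applied to the frequency. For every coupling and every irrational frequency $\alpha$, we show that the spectrum at $\alpha$ is diffeomorphic to $\lfloor 1/\alpha\rfloor$ copies of the spectrum at $G(\alpha)$ together with one copy of the spectrum at $G^2(\alpha)$. Hence the conjecture is always true locally. We also show that it is false as stated: for almost every $\alpha$ and every coupling, the two spectra are not even bi-H\"older homeomorphic. Both proofs rest on Bowditch's quasi-convexity for $\mathrm{SL}(2,\CC)$ characters of the one-holed torus.
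\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $\lambda>0$, let $\alpha=[a_1,a_2,\dots]\in(0,1)$ be irrational, and let $\Sigma_{\lambda,\alpha}$ be the spectrum of the Sturmian Hamiltonian
$$(H\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\chi_{[1-\alpha,1)}(n\alpha \bmod 1)\psi(n)$$
on $\ell^2(\ZZ)$. It is a Cantor set \cite{BIST}. Let $G(\alpha)=[a_2,a_3,\dots]$ be the Gauss map. Damanik and Gorodetski \cite[Conjecture 6.4]{DG} conjectured that, for every $\lambda>0$, there is a $C^1$ diffeomorphism between neighborhoods of $\Sigma_{\lambda,\alpha}$ and $\Sigma_{\lambda,G(\alpha)}$ which carries one set onto the other. This paper settles the conjecture.

We first find the relation that does hold between these spectra. Up to diffeomorphism they obey the Euclidean algorithm:
$$\Sigma_{\lambda,\alpha}\;\cong\;a_1\cdot\Sigma_{\lambda,G(\alpha)}\;\sqcup\;\Sigma_{\lambda,G^2(\alpha)}$$
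for all $\lambda$ and $\alpha$. In particular, frequencies whose continued fractions have the same tail give locally diffeomorphic spectra. For $\lambda\ge 24$, it was shown in \cite{DG} that such spectra have equal Hausdorff and upper box dimensions, using work of Raymond \cite{Ray} and Liu, Qu and Wen \cite{LQW}; see also Cao and Qu \cite{CQ}. For eventually periodic continued fractions, all couplings can be treated through the hyperbolicity of a single trace map, see Cantat \cite{Can}, Damanik, Gorodetski and Yessen \cite{DGY}, Girand \cite{Gir} and Mei \cite{Mei}. The combinatorics of the spectral bands was determined for all couplings by Band, Beckus and Loewy \cite{BBL}.

We then show that the number of copies can be detected. For almost every $\alpha$, infinitely many denominators of convergents of $\alpha$ can be recovered by counting small, well isolated pieces of the spectrum. This count survives bi-H\"older homeomorphisms, and it disproves the conjecture at every coupling.

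The method is that of Bowditch \cite{Bow} and Tan, Wong and Zhang \cite{TWZ,TWZ2}. An energy defines a character of the one-holed torus, and it lies in the spectrum exactly when the frequency is an end invariant of this character. The basic fact in their theory is that the simple curves of small trace span a connected subgraph of the Farey graph. At real energies this is close to S\"ut\H{o}'s escape criterion \cite{Suto}. We apply it at complex characters along twist flows, where together with Cauchy's inequality it takes the place of hyperbolicity.

\section{{\bf Preliminaries and definitions}}

\subsection{Characters and simple curves}
We identify the set $\Cu$ of essential simple closed curves on the one-holed torus with the primitive vectors of $\ZZ^2$ up to sign. Put $i(X,Y)=|\det(X,Y)|$. Joining $X$ and $Y$ when $i(X,Y)=1$ gives the Farey graph. Fix $\lambda>0$, define $r>1$ by $r-r^{-1}=\lambda$, and put
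$$h=r+r^{-1}=\sqrt{\lambda^2+4},\qquad \kappa=\lambda^2+2,\qquad \delta=(h-2)/4,\qquad K_0=2+3\delta .$$
The letters $c$ and $C$ denote positive constants depending only on $\lambda$.

Let $\X_\kappa$ be the variety of $\mathrm{SL}(2,\CC)$ characters with commutator trace $\kappa$, and let $t_X$ be the trace function of $X\in\Cu$. If $XYZ$ and $XYZ^*$ are adjacent Farey triangles, then
\begin{equation}\label{e:rel}
t_X^2+t_Y^2+t_Z^2-t_Xt_Yt_Z=h^2,\qquad t_Z+t_{Z^*}=t_Xt_Y .
\end{equation}
The traces $(x,y,z)$ of any one triangle identify $\X_\kappa$ with this cubic surface. Its real points form a smooth surface $S$. As $\kappa>2$, they are characters of $\mathrm{SL}(2,\RR)$ representations \cite{Gol}.

The group $\V\cong(\ZZ/2)^2$ of sign changes of two coordinates preserves every $|t_X|$. Its nontrivial elements fix only the \emph{dihedral} points, at which two coordinates vanish. At a dihedral point every $t_X$ lies in $\{0,\pm h\}$.

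The Poisson bracket is given by $\{x,y\}=2z-xy$ and its cyclic permutations. Up to sign it does not depend on the triangle. By \eqref{e:rel}, for adjacent $X,Y$,
\begin{equation}\label{e:br}
\{t_X,t_Y\}^2=(4-t_X^2)(4-t_Y^2)+4\lambda^2 .
\end{equation}

\subsection{Approximants}
Fix a line $\zeta\subset\RR^2$ of irrational slope. Given a \emph{root} $R\in\Cu$, choose a basis $X_{-1}=R$, $X_0$ of $\ZZ^2$ such that $\zeta$ is spanned by $X_0+\alpha X_{-1}$ with $\alpha=[a_1,a_2,\dots]\in(0,1)$. For $k\geq0$ put
$$Y_{k,j}=X_{k-1}+jX_k\quad(0\le j\le a_{k+1}),\qquad X_{k+1}=Y_{k,a_{k+1}} .$$
The $X_k=p_kX_{-1}+q_kX_0$ are the \emph{convergents}, and the $Y_{k,j}$ form the \emph{fan} of $X_k$. The convergents for two different roots agree from some point on. The \emph{approximants} are the curves
$$X_0<Y_{0,1}<\dots<Y_{0,a_1}=X_1<Y_{1,1}<\dots<Y_{1,a_2}=X_2<\cdots,$$
ordered as shown. We abbreviate $t_{X_k}$ to $t_k$.

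\subsection{Quasi-convexity}
The following is due to Bowditch \cite{Bow}; for this generality see \cite[Theorem 3.1]{TWZ} and \cite{TWZ2}.

\begin{thm}\label{t:qc}
For every $\mathrm{SL}(2,\CC)$ character and every $K\ge2$, the curves with $|t_X|\le K$ span a connected subgraph of the Farey graph.
\end{thm}

We also need the elementary observation behind it.

\begin{lem}\label{l:esc}
Suppose, in \eqref{e:rel}, that $|t_X|,|t_Y|>2$ and $|t_Z|\ge|t_{Z^*}|$. Then the same conditions hold at every edge on the $Z$ side of $XY$, the larger trace being the one further from $XY$. In particular, all traces on that side have modulus greater than $2$.
\end{lem}

\begin{proof}
We have $|t_Z|\ge|t_Xt_Y|/2>\max(|t_X|,|t_Y|)$. Hence $|t_Xt_Z-t_Y|>|t_Y|$ and $|t_Yt_Z-t_X|>|t_X|$. Now use induction.
\end{proof}

\begin{lem}\label{l:fan}
Let $K\ge 2$ and let $W$ be an approximant. Consider a point of $\X_\kappa$ with $|t_R|\le2$ and $|t_W|\le K$. If $X_k<W$ and $|t_k|>K$, then $|t_{Y_{k,j}}|\le K$ for $j=0$ and whenever $Y_{k,j}\le W$. Consequently, the $|t_k|$ with $X_k\le W$ are bounded in terms of $K$ and $\lambda$.
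\end{lem}

\begin{proof}
Unless $Y_{k,j}$ is $R$ or $W$, the edge $X_kY_{k,j}$ separates $R$ from $W$, and Theorem \ref{t:qc} applies. The last claim follows from \eqref{e:rel} for the triangle $X_kY_{k,0}Y_{k,1}$.
\end{proof}

\subsection{End invariants and spectra}\label{ss:spec}
Let $\Lambda\subset S$ be the set of points for which $\zeta$ is a limit of curves with $|t_X|\le2$. This is the definition of an end invariant in \cite{TWZ}, with the bound on the traces fixed at $2$. By Theorem \ref{t:qc}, a point of $S$ with $|t_R|\le2$ lies in $\Lambda$ if and only if
\begin{equation}\label{e:two}
\min(|t_k|,|t_{k+1}|)\le2\quad\text{for all }k\ge0 .
\end{equation}
By this and Lemma \ref{l:fan}, the set $\Lambda\cap\{|t_R|\le2\}$ is compact.

The locus $|t_R|=2$ in $S$ consists of four disjoint lines, which $\V$ permutes simply transitively. One of them is $(t_R,t_0,t_{Y_{0,1}})=(2,E,E-\lambda)$, $E\in\RR$. On this line $t_k=\tr M_k$, where
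$$M_{-1}=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\qquad M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad M_{k+1}=M_{k-1}M_k^{a_{k+1}} .$$
We use the following facts from \cite{BIST}. The words $s_0=0$, $s_1=0^{a_1-1}\lambda$, $s_{k+1}=s_k^{a_{k+1}}s_{k-1}$ occur in the potential of $H$. The word $s_k$ has length $q_k$ and transfer matrix $M_k$. Finally, $\Sigma_{\lambda,\alpha}$ is the set of $E$ satisfying \eqref{e:two}.

Put $\Sigma(R)=(\Lambda\cap\{|t_R|=2\})/\V$. Taking $X_{k-1}$ as the root, we obtain identifications
\begin{equation}\label{e:id}
\Sigma(X_{k-1})=\Sigma_{\lambda,G^k(\alpha)}\qquad(k\ge0).
\end{equation}

\subsection{Diffeomorphic Cantor sets}\label{ss:reg}
For compact subsets of one-manifolds, we write $K\cong K'$ if a $C^1$ diffeomorphism between open neighborhoods, not necessarily connected, carries $K$ onto $K'$. We write $a\cdot K$ for the disjoint union of $a$ copies of $K$.

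Call a homeomorphism $f$ between subsets of one-manifolds \emph{regular} if, in local coordinates, $(f(s)-f(\tilde s))/(s-\tilde s)$ has a finite nonzero limit as $s\ne\tilde s$ tend to any given point of the domain. Regularity is local, and it passes to inverses and compositions. A regular homeomorphism between Cantor sets has a $C^1$ extension with nonzero derivative on the set, by Whitney's extension theorem. This extension is injective on a small neighborhood, so the two sets are diffeomorphic.

\section{{\bf Statement of results}}

\subsection{An addition formula for spectra}

\begin{thm}\label{t:add}
For every $\lambda>0$ and every irrational $\alpha=[a_1,a_2,\dots]$,
$$\Sigma_{\lambda,\alpha}\;\cong\;a_1\cdot\Sigma_{\lambda,G(\alpha)}\;\sqcup\;\Sigma_{\lambda,G^2(\alpha)} .$$
\end{thm}

We say that $\alpha$ and $\alpha'$ \emph{have the same tail} if $G^k(\alpha)=G^l(\alpha')$ for some $k,l$.

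\begin{cor}\label{c:loc}
Let $\lambda>0$, and let $\alpha$ and $\alpha'$ have the same tail.
\begin{enumerate}
\item[(a)] $\Sigma_{\lambda,\alpha}$ has a finite partition into open and closed subsets, each of which is diffeomorphic to an open and closed subset of $\Sigma_{\lambda,\alpha'}$.
\item[(b)] If the common tail is $[1,1,1,\dots]$, then $\Sigma_{\lambda,\alpha}\cong\Sigma_{\lambda,\alpha'}$.
\end{enumerate}
\end{cor}

\begin{proof}
Iterating Theorem \ref{t:add}, we see that $\Sigma_{\lambda,\alpha}$ is a finite disjoint union of copies of the spectra at $G^k(\alpha)$ and $G^{k+1}(\alpha)$. We see also that both of these occur as open and closed subsets of $\Sigma_{\lambda,\alpha'}$. For (b), note that the spectrum $\Sigma$ at $[1,1,1,\dots]$ satisfies $\Sigma\cong2\cdot\Sigma$.
\end{proof}

\begin{rmk}
By (a), the Hausdorff, packing, and upper and lower box dimensions depend only on the tail. As explained in \cite[\S5]{DG}, this implies Bellissard's conjecture that the Hausdorff dimension is almost everywhere constant in $\alpha$.
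\end{rmk}

\subsection{Rigidity}
Put $S_k=a_1+\dots+a_k$.

\begin{defn}\label{d:good}
A sequence of indices $k\to\infty$ is \emph{good} for $\alpha$ if, along it, $S_k=o(a_{k+1})$ and, for every fixed $M$,
$$\max\{a_j: j\le MS_k,\ j\ne k+1\}=o(a_{k+1}).$$
Let $\mathcal G$ be the set of $\alpha$ which have a good sequence.
\end{defn}

For example, $\alpha\in\mathcal G$ if $a_k=k^2$ for $k$ of the form $2^{j!}$ and $a_k=1$ otherwise.

\begin{thm}\label{t:rig}
The set $\mathcal G$ is residual and has full Lebesgue measure. Let $\alpha\in\mathcal G$, let $\alpha'$ have the same tail as $\alpha$, and let $\lambda,\lambda'>0$. If there is a bi-H\"older homeomorphism $\Sigma_{\lambda,\alpha}\to\Sigma_{\lambda',\alpha'}$, then $\alpha'=\alpha$ or $\alpha'=1-\alpha$.
\end{thm}

The second alternative occurs, since $\Sigma_{\lambda,1-\alpha}=\lambda-\Sigma_{\lambda,\alpha}$. The equations $G(\alpha)=\alpha$ and $G(\alpha)=1-\alpha$ force $\alpha$ to be quadratic, so they have no solution in $\mathcal G$. As a diffeomorphism is bi-Lipschitz on compact sets, we conclude:

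\begin{cor}
For all $\alpha\in\mathcal G$ and all $\lambda>0$, the spectra $\Sigma_{\lambda,\alpha}$ and $\Sigma_{\lambda,G(\alpha)}$ are not diffeomorphic. Thus \cite[Conjecture 6.4]{DG} fails at every coupling for almost every frequency.
\end{cor}

\section{{\bf Traces along twist flows}}

In this section $P$ is a point of $S$ with $|t_R(P)|\le2$. In coordinates with $x=t_R$, the Hamiltonian flow of $t_R$ is the linear flow
$$x'=0,\qquad y'=2z-xy,\qquad z'=xz-2y .$$
It has no fixed point with $|x|\le 2$. We regard each trace as an entire function of the time $u\in\CC$, with $u=0$ at $P$, and a prime denotes $d/du$. On the line of \S\ref{ss:spec} we have $|E'|=2\lambda$.

The next lemma combines a normal form for the generators with the familiar monotonicity of transfer matrices in the energy; compare \cite{DS}.

\begin{lem}\label{l:mono}
Let $W\in\Cu$, $W\ne R$.
\begin{enumerate}
\item[(a)] If $|t_W(P)|\le K_0$, then $|t_W'(P)|\ge c\,i(R,W)$.
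\item[(b)] If $|t_W(P)|<h$, then the zeros of $t_W$ are real and simple, and $t_W$ has a univalent inverse branch on $\{|w|<h\}$ taking $t_W(P)$ to $0$.
\item[(c)] Let $XYZ$ be a triangle whose edge $XY$ separates $Z$ from $R$. If $t_Xt_Yt_Z<0$ at $P$, then $t_Xt_Yt_X't_Y'>0$ at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an $\mathrm{SL}(2,\RR)$ representation, and denote curves and their matrices by the same letters. Let $A$ and $B=AR$ be consecutive neighbors of $R$, with $W$ equal to one of them or lying between them. Up to the sign of $u$, the flow is
$$A(u)=Ae^{uN},\qquad B(u)=Be^{uN},\qquad N=R-R^{-1}.$$
Here $N\neq0$ is traceless and $\det N=4-t_R^2\ge0$. The commutator $Q=A^{-1}BAB^{-1}$ does not depend on $u$. Conjugate so that $Q=\operatorname{diag}(r^2,r^{-2})$.

The edges between $A$ and $B$ are the pairs $(U,V)$ obtained from $(A,B)$ by the moves $(U,V)\mapsto(U,VU)$ and $(U,V)\mapsto(VU,V)$. Both moves preserve the relation $VU=UQV$. So each matrix $M$ that occurs satisfies $\tr MQ=\tr M$, that is,
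\begin{equation}\label{e:nf}
M=\begin{pmatrix}\xi/r&\beta\\ \gamma&r\xi\end{pmatrix},\qquad \xi=\frac{\tr M}{h},\qquad\beta\gamma=\xi^2-1 .
\end{equation}
The diagonal entries of $VU$ give
\begin{equation}\label{e:prod}
\xi_{VU}=r^{-1}\xi_U\xi_V+r\beta_V\gamma_U=r\xi_U\xi_V+r^{-1}\gamma_V\beta_U .
\end{equation}

The matrices $\left(\begin{smallmatrix}e&-g\\ f&-e\end{smallmatrix}\right)$ with $f,g\ge0$ and $fg\ge e^2$ form a convex cone, invariant under conjugation by $\mathrm{SL}(2,\RR)$, on which $\sqrt{\det}$ is superadditive. After conjugating by $\operatorname{diag}(1,-1)$ if necessary, $N$ lies in this cone. The matrix $M$ of $W$ is a positive word of length $q=i(R,W)$ in $A$ and $B$. So for real $u$, the matrix $M^{-1}M'=\left(\begin{smallmatrix}e&-g\\ f&-e\end{smallmatrix}\right)$ is a sum of $q$ conjugates of $N$, and is a nonzero element of the cone. The diagonal entries of $M'$ give $2\xi'=r\beta f-r^{-1}\gamma g$. Hence, when $|\xi|<1$,
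\begin{equation}\label{e:sign}
\operatorname{sign}\xi'=\operatorname{sign}\beta=-\operatorname{sign}\gamma\ne0,\qquad |\xi'|^2\ge(1-\xi^2)\det(M^{-1}M').
\end{equation}

The sum of two consecutive terms of $M^{-1}M'$ is conjugate to $N+L^{-1}NL$, where $L$ is $A(u)$ or $B(u)$. Since $\tr(NL^{-1}NL)=2t_R^2-4\kappa$, this sum has determinant $4(h^2-t_R^2)\ge4\lambda^2$. Thus $\sqrt{\det(M^{-1}M')}\ge2\lambda\lfloor q/2\rfloor$, which proves (a) for $q\ge2$. For $q=1$, \eqref{e:br} gives $|t_W'|^2\ge4(h^2-K_0^2)$.

If $u\notin\RR$, then $e^{uN}$ maps the upper or the lower half-plane onto a proper subset of itself, and so does $M(u)$. Therefore $M(u)$ is not an involution of the sphere, and $t_W(u)\ne0$. Now $t_W$ is a real polynomial or trigonometric polynomial. By \eqref{e:sign} it is nonconstant and its zeros are simple. By Rolle's theorem all its critical points are real, and by \eqref{e:sign} its critical values have modulus at least $h$. So it is a covering over $\{|w|<h\}$, which proves (b).

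In (c), we may take $\{X,Y\}=\{U,V\}$ and $Z=VU$. By \eqref{e:rel}, all three traces have modulus less than $h$. By \eqref{e:prod}, $\beta_V\gamma_U$ and $\xi_U\xi_V$ have opposite signs. Now apply \eqref{e:sign}.
\end{proof}

Koebe's theorem was applied to trace polynomials at large coupling in \cite{DT}. Lemma \ref{l:mono} allows it at every coupling, and quasi-convexity then controls the earlier traces.

\begin{lem}\label{l:dist}
There is $c_0=c_0(\lambda)>0$ with the following properties. Let $W$ be an approximant with $|t_W(P)|\le K_0$, and let $\Delta_W=\{|u|<c_0/|t_W'(P)|\}$.
\begin{enumerate}
\item[(a)] On $\Delta_W$, $t_W$ is univalent, $|t_W|<h$, and $\frac12\le|t_W'/t_W'(P)|\le2$.
\item[(b)] If $X_k\le W$, then $|t_k|\le C$ and $|t_k-t_k(P)|<\delta/2$ on $\Delta_W$.
\item[(c)] Let $X\le W$ be a convergent, or a member of the fan of some $X_k<W$ with $|t_k(P)|>2+\delta$. Then $|t_X'(P)|\le C|t_W'(P)|$.
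\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{l:mono}(b) and Koebe's distortion theorem. Since $t_R$ is constant along the flow, Lemma \ref{l:fan} with $K=h$ bounds $t_k$ on $\Delta_W$. After decreasing $c_0$, Cauchy's inequality gives (b), and (c) for convergents.

In the remaining case $|t_k|>2$ on $\Delta_W$. The traces $y_j$ of the fan satisfy $y_{j-1}+y_{j+1}=t_ky_j$, so $|y_j|$ is convex in $j$. It is bounded at $X_{k-1}$ and at $\min(W,X_{k+1})$, hence also in between. Apply Cauchy's inequality again.
\end{proof}

Suppose now that $P\in\Lambda$ and $n=\infty$, or that $|t_n(P)|\le2$ for some finite $n$.

\begin{defn}
A \emph{route} at $P$ is a sequence $W_1,W_2,\dots$ obtained from the sequence of convergents $X_0,X_1,\dots$, stopped at $X_n$, by replacing some of the $X_k$ with $Y_{k,1},\dots,Y_{k,a_{k+1}-1}$. We require that $X_k$ be replaced if $|t_k(P)|>K_0$, and kept if $|t_k(P)|\le2+\delta$.
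\end{defn}

If $X_k$ is replaced, then by Lemma \ref{l:fan} its whole fan, including $X_{k\pm1}$, has traces of modulus at most $2$. So a route is an increasing edge path on which $|t_{W_i}(P)|\le K_0$. It starts at $X_0$ or $Y_{0,1}$.

\begin{lem}\label{l:sum}
For every route at $P$ and every $k\ge0$, we have $\sum_{W_i\ge X_k}|t_{W_i}'(P)|^{-1}\le C/q_k$.
\end{lem}

\begin{proof}
Since $q_{m+2}\ge2q_m$, it suffices to show that each index $m\geq k$ contributes at most $C/q_m$. If $X_m$ is kept, this is Lemma \ref{l:mono}(a).

Suppose $X_m$ is replaced. Let $y_j$, $0\le j\le a=a_{m+1}$, be the traces of its fan. From $|y_j|\le2$ and $|y_{j-1}|+|y_{j+1}|\ge(2+\delta)|y_j|$ we get $|y_j|\le Ce^{-c\min(j,a-j)}$. Differentiating the recurrence, and using $|t_m'|\le C|y_j'|$ from Lemma \ref{l:dist}(c), we find
$$|y_{j-1}'|+|y_{j+1}'|\ge(2+\delta-C|y_j|)\,|y_j'|\ge(2+\delta/2)\,|y_j'|$$
whenever $\min(j,a-j)$ exceeds a constant. In this range $|y_j'|$ therefore grows geometrically away from its minimum. As $|y_j'|\ge cq_m$ for all $j\ge1$, the claim follows.
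\end{proof}

\section{{\bf The lamination $\Lambda$}}

We show that $\Lambda$ is a lamination with regular holonomy. The scheme is the usual one for the stable lamination of a surface horseshoe \cite{PT}, with the lemmas above supplying the estimates.

\subsection{The line field}
Near a point of $S$ with $|t_R|\le2$, take analytic coordinates $(x,u)$, where $x=t_R$ and $u$ is the time of the flow. Then $\{x,u\}=1$. Put $F_W=\partial_xt_W/\partial_ut_W$, so that the level curves of $t_W$ have slope $du/dx=-F_W$. Along a route,
\begin{equation}\label{e:g}
g_i:=F_{W_{i+1}}-F_{W_i}=\frac{\{t_{W_{i+1}},t_{W_i}\}}{t_{W_i}'\,t_{W_{i+1}}'} ,
\end{equation}
and the numerator is bounded by \eqref{e:br}. Hence Lemma \ref{l:sum} gives
\begin{equation}\label{e:cauchy}
|F_{X_n}-F_{X_k}|\le C/q_k\quad\text{if } k<n,\ |t_R|\le 2,\ |t_k|\le K_0,\ |t_n|\le2 .
\end{equation}

So at $P\in\Lambda$ with $|t_R(P)|\le 2$, the numbers $F_{X_n}(P)$ with $|t_n(P)|\le2$ converge to a finite limit $F(P)$. By \eqref{e:cauchy}, $F$ is continuous. The corresponding lines $\ker dt_n$ converge to a line $\ell(P)\subset T_PS$ which does not depend on the root. Since the root was arbitrary,
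\begin{equation}\label{e:trans}
dt_X\ne0\ \text{ on }\ell(P)\quad\text{for all }P\in\Lambda,\ X\in\Cu\text{ with }|t_X(P)|\le2 .
\end{equation}

\begin{lem}\label{l:open}
For every $P\in\Lambda$ there is $R\in\Cu$ with $|t_R(P)|<2$.
\end{lem}

\begin{proof}
Otherwise the curves with $|t_X|=2$ span an infinite connected graph. Around such a curve the neighboring traces form, up to signs, an arithmetic progression with difference $\lambda$ which avoids $(-2,2)$. So each vertex of the graph has at most two neighbors in it, and if it has two then they are adjacent. Such a graph has at most three vertices.
\end{proof}

\begin{prop}\label{p:C1}
Let $P_0\in\Lambda$ with $|t_R(P_0)|<2$. The quotient
$$D(x,u,\tilde u)=\frac{F(x,u)-F(x,\tilde u)}{u-\tilde u}$$
has a finite limit as distinct points $P=(x,u)$ and $\tilde P=(x,\tilde u)$ of $\Lambda$ tend to $P_0$.
\end{prop}

\begin{proof}
Fix $k$ with $|t_k(P_0)|\le2$, and put $d=|u-\tilde u|$. We claim that, for $P$ and $\tilde P$ close enough to $P_0$,
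\begin{equation}\label{e:claim}
|(F-F_{X_k})(P)-(F-F_{X_k})(\tilde P)|\le Cd/q_k .
\end{equation}
This suffices, since $F_{X_k}$ is analytic near $P_0$ and $k$ can be arbitrarily large.

Let $\eps<c_0$ be a small constant depending only on $\lambda$. Call an approximant $W$ \emph{wide} if, at one of the two points, $|t_W|\le K_0$ and $d\,|t_W'|\le\eps$. Near $P_0$ the curve $X_k$ is wide. By Lemma \ref{l:mono}(a) there is a last wide approximant $W^*$, and we may suppose it is wide at $P$.

By Lemma \ref{l:dist}(b), $|t_m(P)-t_m(\tilde P)|<\delta/2$ for $X_m\le W^*$. So there are routes at $P$ and at $\tilde P$ in both of which a convergent $X_m\le W^*$ is replaced exactly when $|t_m(P)|>2+2\delta$. They have the same vertices up to $W^*$, and both contain $X_k$. At each point, $F-F_{X_k}$ is the sum of the terms \eqref{e:g} with $W_i\ge X_k$.

If $W_{i+1}>W^*$ on either route, then $W_{i+1}$ is not wide. Hence $|g_i|\le Cd/|t_{W_i}'|$ at the corresponding point.

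If $W_{i+1}\le W^*$, the function $g_i$ occurs in both sums. By Lemma \ref{l:dist}(c),
$$|t_{W_i}'(P)|\le C|t_{W_{i+1}}'(P)|,\qquad |t_{W_{i+1}}'(P)|\le C\eps/d .$$
So $\Delta_{W_i}\cap\Delta_{W_{i+1}}$ contains a disc about $P$ of radius $c/|t_{W_{i+1}}'(P)|$, and this radius exceeds $2d$ if $\eps$ is small. On this disc $g_i$ is holomorphic and bounded by $C/|t_{W_i}'(P)\,t_{W_{i+1}}'(P)|$. Cauchy's inequality gives $|g_i(P)-g_i(\tilde P)|\le Cd/|t_{W_i}'(P)|$.

Summing these estimates by Lemma \ref{l:sum} proves \eqref{e:claim}.
\end{proof}

\subsection{Leaves and holonomy}

\begin{prop}\label{p:lam}
The set $\Lambda$ is laminated by $C^1$ curves tangent to $\ell$. Holonomy along a compact leaf segment, between two $C^1$ arcs transverse to $\ell$, is regular.
\end{prop}

\begin{proof}
Both statements are local. By Lemma \ref{l:open} we may work in a closed coordinate box inside $\{|t_R|<2\}$, centered at a point $(x_0,u_0)\in\Lambda$.

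Let $P\in\Lambda$ be near the center, and let $|t_n(P)|\le2$. At every point of the level curve of $t_n$ through $P$ there is a route ending at $X_n$. By \eqref{e:g} and Lemmas \ref{l:mono}(a) and \ref{l:sum}, the slope of this curve in the box is bounded independently of $n$ and $P$. So it contains a graph $u=\varphi_n(x)$ through $P$ over a fixed interval about $x_0$.

A subsequence of the $\varphi_n$ converges uniformly to some $\varphi$. By Lemma \ref{l:fan}, the inequality in \eqref{e:two} holds for $k<n$ on the graph of $\varphi_n$. So the graph of $\varphi$ lies in $\Lambda$. By \eqref{e:cauchy}, $F_{X_n}(x,\varphi_n(x))\to F(x,\varphi(x))$ for each $x$. Dominated convergence now gives $d\varphi/dx=-F(x,\varphi)$.

By Proposition \ref{p:C1}, $D$ extends continuously to the closure of its domain in the box, and is therefore bounded. Any two solutions with graphs in $\Lambda$ satisfy
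\begin{equation}\label{e:hol}
\varphi(x)-\tilde\varphi(x)=\bigl(\varphi(x_0)-\tilde\varphi(x_0)\bigr)\exp\Bigl(-\int_{x_0}^xD(v,\varphi(v),\tilde\varphi(v))\,dv\Bigr).
\end{equation}
Thus such solutions are unique and depend continuously on their initial points. This gives the lamination.

Let $s\mapsto(x(s),u(s))$ be a transverse arc. When its point lies in $\Lambda$, let $\varphi_s$ be the solution through that point. As $s,\tilde s\to s_0$,
$$\frac{\varphi_s(x(s))-\varphi_{\tilde s}(x(s))}{s-\tilde s}\longrightarrow\Bigl(\frac{du}{ds}+F\,\frac{dx}{ds}\Bigr)(s_0)\ne0 .$$
Together with \eqref{e:hol}, this shows that $s\mapsto\varphi_s(x_0)$ is regular. Every holonomy is a finite composition of such maps and their inverses.
\end{proof}

\section{{\bf Proof of the addition formula}}

\begin{prop}\label{p:tri}
If the edge $XY$ of a Farey triangle $XYZ$ separates $Z$ from $\zeta$, then $\Sigma(Z)\cong\Sigma(X)\sqcup\Sigma(Y)$.
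\end{prop}

Applying this to $(X,Y,Z)=(X_0,Y_{0,j+1},Y_{0,j})$ for $0\le j<a_1$ gives
$$\Sigma(X_{-1})\cong a_1\cdot\Sigma(X_0)\sqcup\Sigma(X_1).$$
By \eqref{e:id}, this is Theorem \ref{t:add}.

\begin{proof}
For $W\in\Cu$, let $O(W)$ be the set of points $P\in\Lambda\cap\{t_W=0\}$ equipped with an orientation of $\ell(P)$. Follow the oriented leaf from $P$ until $|t_W|=2$. By \eqref{e:trans} and compactness, this defines a $\V$-equivariant bijection $O(W)\to\Lambda\cap\{|t_W|=2\}$ which is locally a holonomy. In particular $O(W)$ is a Cantor set with a free $\V$-action. By Proposition \ref{p:lam} and \S\ref{ss:reg}, it suffices to construct a $\V$-equivariant bijection
$$\Phi:O(Z)\to O(X)\sqcup O(Y)$$
which is locally a holonomy. Write $x,y,z$ for the three traces. A \emph{bridge} is a component of the part of a leaf on which $xyz<0$.

\smallskip
\emph{Step 1. Every bridge joins a point with $z=0$, $xy\ne0$ to a point with $xy=0$, $z\ne0$.}

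At a point $P$ of a bridge, apply Lemma \ref{l:mono}(c), taking as the root a distant convergent $X_n$ with $|t_n(P)|\le2$. The flow of $t_n$ is tangent to $\ker dt_n$. Letting $n\to\infty$, we see that the derivatives of $|x|$ and $|y|$ along $\ell(P)$ do not have opposite signs. On a bridge,
$$x^2+y^2+z^2+|xyz|=h^2 .$$
It follows that the derivative of $|z|$ never vanishes, and that $|x|$ and $|y|$ are non-increasing in the direction in which $|z|$ increases. So the bridge has finite length.

If $xyz<0$ and $|x|,|y|,|z|>2$, then Lemma \ref{l:esc} applies outwards at all three edges of the triangle, and the point is not in $\Lambda$. So every bridge lies in the compact set $\Lambda\cap\{\min(|x|,|y|,|z|)\le2\}$. Its two ends are therefore points of its leaf, with $xyz=0$. The monotonicity just found gives the claim.

\smallskip
\emph{Step 2. The bridges at a given point.}

By \eqref{e:trans}, the zeros of $x$, $y$ and $z$ along leaves are simple. So a point of $\Lambda$ at which exactly one coordinate vanishes is an end of exactly one bridge.

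At a dihedral point of $\Lambda$, the product $xyz$ has the same sign on both sides along the leaf. There are other leaves arbitrarily close, since the sets $O(W)$ have no isolated points. On them the two vanishing coordinates have distinct nearby zeros, and between these zeros $xyz$ has the opposite sign.

If $x=z=0$ or $y=z=0$, then no bridge ends at the point, by Step 1. So on nearby leaves the two zeros are joined by a short bridge. If $x=y=0$, such short bridges are excluded by Step 1. So two bridges end at the point.

\smallskip
\emph{Step 3. Construction of $\Phi$.}

Slide a point of $O(Z)$ along its bridge to the other end, carrying the orientation along. If the point has $x=z=0$ or $y=z=0$, regard it instead as a point of $O(X)$ or $O(Y)$ respectively. By Steps 1 and 2, this is a bijection and locally a holonomy, except at the bridges which end at $(0,0,\pm h)$.

The two bridges at such a point form a leaf segment between consecutive zeros of $z$. Each nearby segment of this kind contains exactly one zero of $x$ and one of $y$, and sliding matches its two ends with these zeros in some order. Choose a small $\V$-invariant open and closed neighborhood of the points $(0,0,\pm h)$ in $\Lambda\cap\{x=0\}$. On each oriented segment through this neighborhood, redefine $\Phi$ to send the initial end to the zero of $x$ and the terminal end to the zero of $y$. The resulting map is an equivariant bijection, and it is locally a holonomy everywhere.
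\end{proof}

\section{{\bf Proof of the rigidity theorem}}

We now work on the line of \S\ref{ss:spec}, and a prime on a trace denotes $d/dE$. Write $\Sigma=\Sigma_{\lambda,\alpha}$ and $\sigma_k=\{E:|t_k(E)|\le2\}$. The components of $\sigma_k$ are its \emph{bands}, and $t_k$ maps each of them monotonically onto $[-2,2]$.

For $\eps_1<\eps_2$, an \emph{$(\eps_1,\eps_2)$-island} is a nonempty subset of $\Sigma$ which has diameter at most $\eps_1$ and distance at least $\eps_2$ from the rest of $\Sigma$. Distinct islands are disjoint.

\begin{prop}\label{p:count}
There is $\theta_0=\theta_0(\lambda)>0$ with the following property. Let $0<\theta\le\theta_0$. For all large $k$ in a good sequence, $\Sigma$ has exactly $q_k$ islands with parameters
$$\eps_1=e^{-\theta a_{k+1}},\qquad\eps_2=e^{-S_k/\theta}.$$
\end{prop}

The proof occupies the next three subsections. Throughout, $k$ is a large member of a good sequence and $n=a_{k+1}$.

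\subsection{Two estimates}
Let $D_j(E)$ be the largest modulus of the derivatives of the traces of the triangle $X_{j-1}X_jY_{j,1}$. Thus $D_0=1$. The traces of the next such triangle are obtained by $a_{j+1}$ steps of the recurrence $y_{i+1}=t_jy_i-y_{i-1}$, whose solutions are expressed by Chebyshev polynomials in $t_j$. So, wherever $|t_{j-1}|,|t_j|\le C$,
\begin{equation}\label{e:grow}
D_{j+1}\le e^{Ca_{j+1}}D_j,\qquad\text{and}\qquad D_{j+1}\le Ca_{j+1}^3D_j\ \text{ if }|t_j|\le2 .
\end{equation}
By Lemma \ref{l:fan}, this applies for all $j$ when $E\in\Sigma$, and for all $j<k$ when $|t_k(E)|\le h$. In particular,
\begin{equation}\label{e:lip}
|t_k'|\le e^{CS_k}\quad\text{wherever }|t_k|\le h .
\end{equation}
If $|t_j(E)|\le2$, then all three traces of the triangle are bounded on $\Delta_{X_j}$, so
\begin{equation}\label{e:Dj}
D_j(E)\le C|t_j'(E)| .
\end{equation}

\begin{lem}\label{l:gap}
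An open bounded interval $I$ disjoint from $\Sigma$ contains at most two zeros of any $t_m$.
\end{lem}

\begin{proof}
The zeros of $t_m$ are the eigenvalues of the Hermitian $q_m\times q_m$ matrix given by the potential $s_m$ and the boundary condition $\psi(j+q_m)=\sqrt{-1}\,\psi(j)$. If three of them lie in $I$, some nonzero combination $\psi$ of their eigenvectors vanishes at the first and last sites. Place $\psi$ on an occurrence of $s_m$ in the potential and extend it by zero. If $E_0$ is the midpoint of $I$, then $\|(H-E_0)\psi\|<\frac12|I|\,\|\psi\|$, a contradiction.
\end{proof}

\subsection{The islands outside $\sigma_k$}
These islands come from the eigenvalues created by a single defect in a periodic potential. Such eigenvalues were studied in \cite{BIT,BBT}; we derive what we need.

Let $E\notin\sigma_k$. Let $v_\pm$ be eigenvectors of $M_k$ with eigenvalues $w^{\pm1}$, where $|w|>1$. The traces of the fan of $X_k$ are
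$$y_j=\tr M_{k-1}M_k^j=A_+w^j+A_-w^{-j},$$
where $A_+$ is determined by $M_{k-1}v_+\in A_+v_++\RR v_-$. By \eqref{e:rel},
\begin{equation}\label{e:AA}
-A_+A_-(w-w^{-1})^2=h^2-t_k^2 .
\end{equation}
Let $\mathcal D$ be the set of real $E\notin\sigma_k$ with $A_+=0$.

\begin{lem}\label{l:D}
The set $\mathcal D$ has exactly $q_k$ points. Their distances from each other and from $\sigma_k$ are at least $e^{-CS_k}$.
\end{lem}

\begin{proof}
Use the normal form \eqref{e:nf} with $\{U,V\}=\{X_k,X_{k-1}\}$. Suppose $X_k=U$; the other case is the same with $\beta$ and $\gamma$ interchanged. By \eqref{e:AA}, $E\in\mathcal D$ if and only if
$$\xi_U=\pm1\quad\text{and}\quad\xi_{VU}=r^{-1}\xi_U\xi_V .$$
Both hold when $\gamma_U=0$, by \eqref{e:nf} and \eqref{e:prod}. If both hold and $\gamma_U\ne0$, then $\beta_U=0$, and \eqref{e:prod} forces $\xi_V=\xi_{VU}=0$. The character is then dihedral, contrary to $t_R=2$. So $\mathcal D$ is the set of real zeros of $\gamma_U$.

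The polynomials $\beta_U$ and $\gamma_U$ have degree at most $q_k$, and their product has degree $2q_k$. So $\gamma_U$ has degree $q_k$. By \eqref{e:sign}, it alternates in sign at the $q_k$ zeros of $t_k$. Hence it has exactly one zero between each two consecutive zeros of $t_k$, and one further real zero outside these intervals. Since $|t_k|=h$ on $\mathcal D$, the bounds on the distances follow from \eqref{e:lip}.
\end{proof}

Let $H_*$ be the operator with potential $\cdots s_ks_k\,s_{k-1}\,s_ks_k\cdots$. Its essential spectrum is $\sigma_k$. Outside $\sigma_k$ it has an $\ell^2$ solution exactly when $A_+=0$. So its spectrum is $\sigma_k\cup\mathcal D$.

For $E\notin\sigma_k$, take the solution which decays on the left and has data $v_+$ at the start of the block $s_{k-1}$. At the end of this block, join it to the decaying solution with data $M_{k-1}v_+-A_+v_+$. The resulting $\psi$ has $\|\psi\|\ge|v_+|$ and $\|(H_*-E)\psi\|=|A_+|\,|v_+|$. Therefore
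\begin{equation}\label{e:near1}
\dist(E,\sigma_k\cup\mathcal D)\le|A_+(E)| .
\end{equation}
If $E\in\mathcal D$, then $\psi$ is an eigenfunction and $|w|=r$. Truncate it to the word $s_k^ns_{k-1}s_k^n$, which occurs in $s_{k+3}$ and hence in the potential of $H$. This gives
\begin{equation}\label{e:near2}
\dist(E,\Sigma)\le2r^{-n}\qquad(E\in\mathcal D).
\end{equation}

Now let $E\in\Sigma\setminus\sigma_k$. By Lemma \ref{l:fan}, $|y_j|\le2$ for $0\le j\le n$. We claim that $|t_k(E)|>K_0$. Replacing $y_j$ by $(-1)^jy_j$ if necessary, we may assume $w>1$. If $|t_k|\le K_0$, then $A_+A_-<0$ by \eqref{e:AA}. So $y_j$ is monotone, and
$$|y_{j+1}-y_j|\ge2|A_+A_-|^{1/2}(w^{1/2}-w^{-1/2})=\frac{2(h^2-t_k^2)^{1/2}}{w^{1/2}+w^{-1/2}}\ge c .$$
This is impossible for large $n$, and the claim follows.

By the claim and \eqref{e:lip}, $\dist(E,\sigma_k)\ge e^{-CS_k}$. Also $A_+(w^n-w^{-n})=y_n-w^{-n}y_0$, so $|A_+|\le Ce^{-cn}$. As $S_k=o(n)$, \eqref{e:near1} shows that $E$ is within $Ce^{-cn}$ of $\mathcal D$. Combining this with \eqref{e:near2} and Lemma \ref{l:D}, we conclude that $\Sigma\setminus\sigma_k$ is the union of exactly $q_k$ islands, provided $\theta_0$ is small enough.

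\subsection{No island meets $\sigma_k$}
Suppose that $E\in\sigma_k$ lies in an island. Then $\Sigma$ misses the intervals
$$I_-=(E-\eps_2,E-\eps_1),\qquad I_+=(E+\eps_1,E+\eps_2).$$
Let $L$ be a large constant depending only on $\lambda$. Let $m$ be the first index with
$$|t_m(E)|\le2,\qquad|t_m'(E)|\ge L/\eps_2 .$$
By \eqref{e:two} and Lemma \ref{l:mono}(a), $m\le CS_k/\theta$. Also $m\ge2$, since $\eps_2\to0$. By \eqref{e:two}, \eqref{e:Dj} and minimality, some $m_-\in\{m-2,m-1\}$ satisfies
\begin{equation}\label{e:low}
D_{m_-}(E)\le CL/\eps_2 .
\end{equation}

Let $J$ be a band of $\sigma_j$, where $j\in\{m,m+1\}$. We claim that
\begin{equation}\label{e:band}
|J|\le C\max\bigl(\dist(E,J),\,\eps_2/L\bigr).
\end{equation}
Let $E_1$ be the point of $J$ nearest to $E$. Koebe's theorem gives $|J|\le C/|t_j'(E_1)|$. This proves the claim if $E$ lies outside the disc $\Delta_{X_j}$ about $E_1$. If $E$ lies inside it, then $|t_j(E)|\le K_0$, and Lemma \ref{l:dist} gives $2|t_j'(E_1)|\ge|t_j'(E)|\ge c|t_m'(E)|\ge cL/\eps_2$. So the claim holds in this case too.

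By Lemma \ref{l:gap}, at most eight of these bands meet each of $I_\pm$. By \eqref{e:band}, if $L$ is large they cannot cover all points of $I_+$, or of $I_-$, at distance at least $\eps_2/\sqrt L$ from $E$. Choose such points $E_\pm\in I_\pm$ outside $\sigma_m\cup\sigma_{m+1}$. Let $N_j$ be the number of zeros of $t_j$ in $(E_-,E_+)$. By Koebe's theorem $t_m$ has a zero within $C\eps_2/L$ of $E$, so $N_m\ge1$ if $L$ is large.

The polynomials $t_m$ and $t_{m+1}$ have only real zeros. So both have modulus greater than $2$ on the boundary of a tall rectangle with vertical sides through $E_\pm$. Since $t_R=2$, Lemma \ref{l:esc} cannot apply there at the edge $X_mX_{m+1}$ in the direction of $R$. It therefore applies in the direction of $\zeta$. By \eqref{e:rel}, every subsequent triangle $XYZ$, with newest vertex $Z$, satisfies
$$\operatorname{Re}\frac{t_Z}{t_Xt_Y}\ge\frac12$$
on the boundary of the rectangle. The argument principle now gives
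$$N_{j+1}=a_{j+1}N_j+N_{j-1}\qquad(j\ge m+1).$$
In particular $N_{m+7}\geq 8$ and $N_{m+8}\ge8$.

Choose $m_+\in\{m+7,m+8\}$ with $|t_{m_+}(E)|\le2$. By Lemma \ref{l:gap}, $t_{m_+}$ has at least four zeros within $\eps_1$ of $E$. So Lemma \ref{l:dist}(a) gives $D_{m_+}(E)\ge c/\eps_1$. Together with \eqref{e:low}, this yields
$$D_{m_+}(E)/D_{m_-}(E)\ge e^{\theta n-o(n)} .$$
On the other hand, at most ten steps lead from $m_-$ to $m_+$. By \eqref{e:grow} and Definition \ref{d:good}, each step other than $k\to k+1$ contributes a factor $e^{o(n)}$. The step $k\to k+1$ contributes at most $Cn^3$, because $E\in\sigma_k$. This contradiction completes the proof of Proposition \ref{p:count}. \qed

\subsection{Proof of Theorem \ref{t:rig}}
Mark the data of $\alpha'$ with primes, and choose $l\in\ZZ$ with $a'_{j+l}=a_j$ for large $j$. Then $S'_{k+l}-S_k$ is eventually constant. So a good sequence for $\alpha$, shifted by $l$, is good for $\alpha'$.

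Suppose that a homeomorphism between the two spectra and its inverse are H\"older with exponent $\eta\le1$. For large $k$, each of them takes islands with parameter $\theta$ to islands with parameter $\eta\theta/2$. Taking $\theta$ small and applying Proposition \ref{p:count} in both directions, we obtain $q'_{k+l}=q_k$ for infinitely many $k$.

A fixed matrix in $\mathrm{GL}(2,\ZZ)$ takes $(p_k,q_k)$ to $(p'_{k+l},q'_{k+l})$ for all large $k$, since these vectors satisfy the same recurrence. Its second row must be $(0,1)$. Hence $\alpha'\equiv\pm\alpha \pmod 1$, as required.

It remains to show that $\mathcal G$ is large. For an integer $M\ge1$, let $\mathcal G_M$ be the set of $\alpha$ for which some $k\ge1$ satisfies
$$a_{k+1}\ge MS_k,\qquad a_{k+1}\ge Ma_j\ \text{ for }k+1<j\le MS_k .$$
Then $\mathcal G=\bigcap_M\mathcal G_M$. Each $\mathcal G_M$ is open and dense in the irrationals, so $\mathcal G$ is residual.

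For the measure we use two classical facts \cite{Khi}. Conditionally on $a_1,\dots,a_j$, the probability that $a_{j+1}\ge t$ lies between $1/(2t)$ and $2/t$, for $t\geq 1$. Also $S_k/(k\log k)\to1/\log2$ in measure. By the second fact, the integral of $\sum1/S_k$ over any set of positive measure is infinite. So this series diverges almost surely.

By the conditional Borel--Cantelli lemma, almost surely $a_{k+1}\ge4M^2S_k$ for infinitely many $k$. Given such $a_1,\dots,a_{k+1}$, the probability that $Ma_j>a_{k+1}$ for some $k+1<j\le MS_k$ is at most
$$MS_k\cdot\frac{2M}{a_{k+1}}\le\frac12 .$$
So almost surely the conditional probability of $\mathcal G_M$ is at least $1/2$ infinitely often. By L\'evy's zero-one law, $\mathcal G_M$ has full measure. \qed

\section{{\bf Further directions and related results}}

Theorem \ref{t:add} holds for every frequency, but Theorem \ref{t:rig} leaves out a null set. Some exceptions are necessary, by Corollary \ref{c:loc}(b). The count of islands needs large partial quotients, and it says nothing about frequencies of bounded type. It is natural to ask whether $\Sigma_{\lambda,\alpha}\cong\Sigma_{\lambda,G(\alpha)}$ forces $\alpha$ to be quadratic.

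For quadratic frequencies the question becomes arithmetic. If $\Sigma$ is the spectrum at $[a,a,a,\dots]$, then Theorem \ref{t:add} gives $\Sigma\cong(a+1)\cdot\Sigma$. So every spectrum with this tail and coupling is diffeomorphic to one of $\Sigma,\,2\cdot\Sigma,\dots,a\cdot\Sigma$. We do not know whether these $a$ sets are pairwise non-diffeomorphic.

Finally, Proposition \ref{p:lam} applies to any curve in $S$ transverse to $\ell$. The set of points of such a curve that lie in $\Lambda$ is thus carried regularly along the leaves. It would be interesting to know how much of this structure persists for complex values of $\kappa$, where quasi-convexity still holds but the proof of Lemma \ref{l:mono} is not available.

\end{document}
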